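\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmconvex}{Theorem~\ref{thm:convex}}
\newtheorem*{thmtop}{Theorem~\ref{thm:top}}
\newtheorem*{propcav}{Proposition~\ref{prop:cavities}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\mg}{\mathrm{mag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Magnitude, topology, and the shape of a drum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The magnitude function of a Euclidean domain records its volume, its surface area and several integrals of curvature. In analogy with Kac's problem, one can ask how much more of the domain it remembers. We prove that, in every dimension from three upwards, it does not remember the homotopy type, or even the number of connected components. From dimension four upwards it also fails to determine a real-analytic, strictly convex body up to isometry. The main tool is a new operation on compact sets which changes their shape and preserves their magnitude at all scales. In the simplest case it turns a four-dimensional cylinder into a double cone.
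\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\emph{Magnitude} was introduced by Leinster \cite{Leinster} as the counterpart, for metric spaces, of the Euler characteristic of a category. Applied to the dilates of a compact set \(X \subset \R^n\), it produces a function
\[\Mag(X) : (0,\infty) \to \R,\]
the \emph{magnitude function} of \(X\), whose value at \(t\) measures the size of \(X\) when all distances are multiplied by \(t\).

A good deal of geometry can be read off from this function. Suppose \(X\) is a compact domain with smooth boundary. Gimperlein and Goffeng \cite{GG} in odd dimensions, and Gimperlein, Goffeng and Louca \cite{GGL} in general, proved that \(\Mag(X)(t)\) has an asymptotic expansion as \(t \to \infty\). Its first three coefficients give the volume of \(X\), the area of its boundary and the total mean curvature. Among finite metric spaces, O'Hara has shown that a generic one can be recovered completely from its magnitude function \cite{OHara}. Our concern is with the information that the function loses.

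\paragraph{Magnitude and the shape of a drum}

Kac \cite{Kac} asked whether a domain is determined by the spectrum of its Laplacian. The corresponding question for magnitude is discussed in \cite{Blog} and in Section 3.3 of \cite{GGL}: does the magnitude function determine a compact domain up to isometry?

For balls it does, by the isoperimetric inequality (\cite{GGL}, Proposition 3.3). In general it does not, as Meckes observed.

\begin{thm}[Meckes; see \cite{GGL}, Remark 3.4]\label{thm:meckes}
Let \(n\) be odd, and let \(X \subset \R^n\) be obtained from a closed ball by removing a smaller open ball from its interior. Then \(\Mag(X)\) does not depend on the position of the smaller ball.
\end{thm}

The explanation is that in odd dimensions magnitude is governed by a differential equation on the complement of \(X\) \cite{Meckes, BC}, so that each cavity makes its own contribution wherever it is placed.

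Theorem \ref{thm:meckes} leaves two basic questions open. The first concerns topology. The domains in that theorem are all diffeomorphic, and in view of its origins one might expect magnitude to remember the homotopy type at least. For connected domains in the plane it does, since the constant term of the asymptotic expansion is a nonzero multiple of the Euler characteristic (\cite{GGL}, Theorem 1.1). In \(\R^3\) the constant term is instead a multiple of the Willmore energy \cite{GGWillmore}, but this does not tell us what the function as a whole determines. We prove that the homotopy type is lost in every dimension \(n \geq 3\).

\begin{thmtop}
Let \(N \geq 1\).
\begin{enumerate}
\item[(i)] There are \(N\) domains in \(\R^3\) with a common magnitude function, having \(2, 3, \ldots, N+1\) connected components respectively.
\item[(ii)] For each \(n \geq 4\) there are two domains in \(\R^n\) with the same magnitude function, having \(3N\) and \(2N\) connected components.
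\item[(iii)] For each \(n \geq 4\) there are two connected domains in \(\R^n\) with the same magnitude function, having first Betti numbers \(N\) and \(2N\). If \(n \geq 5\), their boundaries are connected.
\end{enumerate}
\end{thmtop}

The second question is whether the magnitude function determines a \emph{convex} body, in which there are no cavities to move. For the Laplace spectrum, convex counterexamples in dimensions \(n \geq 4\) were found by Gordon and Webb \cite{GW}, building on work of Urakawa \cite{Urakawa}. We settle the question for magnitude in the same range of dimensions, and our examples have analytic boundary.

\begin{thmconvex}
For each \(n \geq 4\) there are \(2^{\lfloor n/4 \rfloor}\) pairwise non-isometric convex bodies in \(\R^n\) with the same magnitude function and the same intrinsic volumes. They are centrally symmetric and bounded by smooth quartic hypersurfaces of positive curvature, and they can be chosen arbitrarily close to the unit ball in the \(C^\infty\) topology.
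\end{thmconvex}

If corners are allowed, there is a particularly simple pair. The cylinder and the double cone in \(\R^3 \times \R\) given by
\[\{(x,y) : |x| \leq 1,\ |y| \leq 1\} \quad \text{and} \quad \{(x,y) : |x| + |y| \leq \sqrt{2}\}\]
have the same magnitude function (Corollary \ref{cor:cylinder}).

Both of these bodies are obtained by spinning a square, once about a midline and once about a diagonal. We call the passage from one to the other a \emph{kaleidoscope twist}, and we prove that every such twist preserves the magnitude function (Theorem \ref{thm:twist}). This accounts for all our examples in dimensions \(n \geq 4\). The proof compares measures on the two sets directly, so the parity of \(n\) plays no role. In dimension three we use a related principle, which allows a cavity shaped like a spherical shell to be traded for two round ones, provided the remaining shells are enlarged.

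The arguments draw on two classical ideas. One is the correspondence between radial functions on \(\R^3\) and odd functions on \(\R\). The other is that a symmetric tensor attached to a figure with the symmetries of a square, such as its moment of inertia, must be isotropic. In dimension three we also use the locality that lies behind Theorem \ref{thm:meckes}.

Some cases are not decided here. We do not know whether the magnitude function determines a convex body in \(\R^2\) or \(\R^3\), the number of components of a domain in \(\R^2\), or the homotopy type of a connected domain in \(\R^3\). Nor do we know whether it determines the Euler characteristic of a domain when \(n \geq 3\).

\paragraph{The structure of this paper}

Section \ref{sec:magnitude} collects the facts about magnitude that we need. Kaleidoscope twists are defined in Section \ref{sec:twists}, and Sections \ref{sec:props} and \ref{sec:invariance} show that they preserve magnitude. The theorem on convex bodies is proved in Section \ref{sec:convex}, and the theorem on topology in Sections \ref{sec:topology} and \ref{sec:cavities}.

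\section{The magnitude of a compact set}\label{sec:magnitude}

In this paper a \textbf{domain} is a compact subset of \(\R^n\) which is the closure of its interior and has smooth boundary. It need not be connected. A \textbf{convex body} is a compact convex set with nonempty interior. All functions are real-valued, and a \textbf{measure} is a finite signed Borel measure.

For a finite set \(A \subset \R^n\), the matrix \((e^{-|a-b|})_{a,b \in A}\) is positive definite (\cite{Leinster}, Theorem 2.5.3). The following definition therefore makes sense.

\begin{defn}[\cite{Leinster, Meckes}]
The \textbf{magnitude} \(\mg(A)\) of a finite set \(A \subset \R^n\) is the sum of the entries of the inverse of \((e^{-|a-b|})_{a,b \in A}\). For a compact set \(X \subset \R^n\), put
\[\mg(X) = \sup\{\mg(A) : A \subseteq X \text{ finite}\}.\]
The \textbf{magnitude function} of \(X\) is given by \(\Mag(X)(t) = \mg(tX)\) for \(t > 0\).
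\end{defn}

We will calculate with two variational formulas. The first involves the \textbf{energy} of compactly supported measures,
\[E(\mu, \mu') = \iint e^{-|z-z'|} \, d\mu(z) \, d\mu'(z'), \qquad E(\mu) = E(\mu,\mu).\]
The second involves the Sobolev space \(H^2(\R^3)\), whose elements are continuous functions. We give it the Hilbert norm defined by
\[\|h\|^2 = \int_{\R^3} (h - \Delta h)^2.\]

\begin{thm}[Meckes \cite{Meckes}, Theorems 3.4 and 4.1 and Section 5]\label{thm:variational}
Let \(X \subset \R^n\) be compact and nonempty. Then \(\mg(X)\) is finite, and is the supremum of \(\mu(X)^2/E(\mu)\) over nonzero finitely supported measures \(\mu\) on \(X\). If \(n = 3\), then also
\begin{equation}\label{eq:inf}
8\pi \, \mg(X) = \inf\{\|h\|^2 : h \in H^2(\R^3),\ h = 1 \text{ on } X\}.
\end{equation}
\end{thm}

By optimizing over the scalar multiples of \(\mu\), we can put the first formula in the form
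\begin{equation}\label{eq:sup}
\mg(X) = \sup\{2\mu(X) - E(\mu) : \mu \text{ finitely supported on } X\}.
\end{equation}
The supremum does not grow if more general measures are admitted.

\begin{lem}\label{lem:borel}
Every measure \(\mu\) on a compact set \(X \subset \R^n\) satisfies \(E(\mu) \geq 0\) and \(2\mu(X) - E(\mu) \leq \mg(X)\).
\end{lem}

\begin{proof}
Partition \(X\) into finitely many Borel sets of diameter at most \(\varepsilon\), and move the mass of each to one of its points. The resulting measure \(\mu_\varepsilon\) has the same total mass as \(\mu\), and satisfies both inequalities because it is finitely supported. The kernel \(e^{-|z-z'|}\) is uniformly continuous on \(X \times X\), so \(E(\mu_\varepsilon) \to E(\mu)\) as \(\varepsilon \to 0\).
\end{proof}

\section{Kaleidoscope twists}\label{sec:twists}

An ordinary solid of revolution is formed by sweeping each point of a profile around a circle. We will sweep each point around a two-dimensional sphere. For a unit vector \(u \in \R^d\), let \(r_u\) denote the reflection in the hyperplane \(u^\perp\).

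\begin{defn}\label{def:spin}
Let \(D \subset \R^d\) be compact and nonempty. A unit vector \(u\) is a \textbf{mirror} of \(D\) if \(r_u(D) = D\) and \(D \setminus u^\perp\) is dense in \(D\). In that case, the \textbf{spin} of \(D\) along \(u\) is the compact set
\[S_u D = \{(x,y) \in \R^3 \times u^\perp : |x|u + y \in D\}.\]
We regard it as a subset of \(\R^{d+2}\), and call the subspace \(\{x = 0\}\) its \textbf{axis}.
\end{defn}

The density condition holds automatically when \(D\) is the closure of its interior.

\begin{defn}\label{def:twist}
A \textbf{kaleidoscope twist} is a triple \((D,u,v)\), where \(u\) and \(v\) are mirrors of \(D \subset \R^d\), for which there exist a subgroup \(G\) of \(O(d)\) and a linear subspace \(V\) of \(\R^d\) with the following properties.
\begin{itemize}
\item Every element of \(G\) preserves \(D\) and \(V\).
\item The only \(G\)-invariant subspaces of \(V\) are \(0\) and \(V\).
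\item Both \(u\) and \(v\) belong to \(V\).
\end{itemize}
We then say that \(S_u D\) and \(S_v D\) \textbf{differ by a kaleidoscope twist}.
\end{defn}

If some element of \(G\) carries \(u\) to \(v\), the two spins are congruent. The definition is useful because it can be satisfied when no such element exists.

\begin{example}\label{eg:square}
Write the points of \(\R^d = \R^2 \times \R^{d-2}\) as \((a,b,w)\). Call a set or a function \textbf{square-symmetric} if it is invariant under the group \(G\) consisting of the eight maps
\[(a,b,w) \mapsto (\pm a, \pm b, w), \qquad (a,b,w) \mapsto (\pm b, \pm a, w).\]
This group preserves the plane \(V = \R^2 \times 0\). It preserves no line in \(V\), since it contains a quarter turn. It also contains the reflections \(r_u\) and \(r_v\), where
\[u = (1,0,0), \qquad v = \tfrac{1}{\sqrt{2}}(1,1,0).\]
So \((D,u,v)\) is a kaleidoscope twist whenever \(D\) is a nonempty, compact, square-symmetric set equal to the closure of its interior.

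Suppose that \(D = \{f \leq 0\}\) for a square-symmetric function \(f\). Then the two spins are \(\{f^0 \leq 0\}\) and \(\{f^1 \leq 0\}\), where for \((x,y,w) \in \R^3 \times \R \times \R^{d-2}\) we put
\begin{equation}\label{eq:f01}
f^0(x,y,w) = f(|x|, y, w), \qquad f^1(x,y,w) = f\left(\frac{|x|+y}{\sqrt{2}}, \frac{|x|-y}{\sqrt{2}}, w\right).
\end{equation}
By symmetry, both expressions are even in \(|x|\). Hence if \(f\) is a polynomial, so are \(f^0\) and \(f^1\). In that case the gradient of \(f^i\) has the same length as the gradient of \(f\) at the corresponding point: this follows from the chain rule off the axis, and by continuity on it. So if \(0\) is a regular value of \(f\), both spins are domains.
\end{example}

\begin{example}\label{eg:cylinder}
Take \(d = 2\) and \(D = [-1,1]^2\) in Example \ref{eg:square}. Then
\[S_u D = \{|x| \leq 1,\ |y| \leq 1\}, \qquad S_v D = \{|x| + |y| \leq \sqrt{2}\}.\]
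These convex bodies are not congruent. The extreme points of the first form two spheres, while those of the second form one sphere and two isolated points.
\end{example}

Any isometry between subsets of \(\R^n\) extends to an isometry of \(\R^n\), so we need not distinguish between isometric and congruent sets.

\section{Properties of kaleidoscope twists}\label{sec:props}

The irreducibility in Definition \ref{def:twist} will be used only through the following form of Schur's lemma.

\begin{lem}\label{lem:schur}
Let \((D,u,v)\) be a kaleidoscope twist, with group \(G\) and subspace \(V\). Then \(Q(u) = Q(v)\) for every \(G\)-invariant quadratic form \(Q\) on \(V\).
\end{lem}

\begin{proof}
The symmetric operator on \(V\) representing \(Q\) commutes with \(G\), so its eigenspaces are \(G\)-invariant. It is therefore a scalar, and \(u\) and \(v\) have the same length.
\end{proof}

Thus, to show that a quantity is preserved by twists, it is enough to express its value on \(S_u D\) as an invariant quadratic form in \(u\). Volume provides a first illustration.

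\begin{prop}\label{prop:volumes}
Convex bodies which differ by a kaleidoscope twist have the same intrinsic volumes.
\end{prop}

\begin{proof}
Polar coordinates in \(\R^3\), and the symmetry of \(D\) under \(r_u\), give
\[\vol(S_u D) = 2\pi \int_D \ip{p}{u}^2 \, dp.\]
So \(\vol(S_u D) = \vol(S_v D)\) by Lemma \ref{lem:schur}.

The distance from \((x,y)\) to \(S_u D\) is the distance from \(|x|u + y\) to the half of \(D\) on which \(\ip{p}{u} \geq 0\). By symmetry, this is also its distance to \(D\). Hence the closed \(r\)-neighbourhood of \(S_u D\) is the spin of the closed \(r\)-neighbourhood of \(D\), and likewise for \(v\). It follows that the \(r\)-neighbourhoods of the two spins differ by a twist, and have equal volume for every \(r > 0\). Steiner's formula completes the proof.
\end{proof}

We now construct the quadratic form that does the same job for magnitude. It is built from the kernel
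\[\varphi(r) = \int_r^\infty \rho e^{-\rho} \, d\rho = (1+r)e^{-r}.\]
For finitely supported measures \(\nu\) and \(\nu'\) on \(\R^d\), write
\[F(\nu,\nu') = \iint \varphi(|p-q|) \, d\nu(p) \, d\nu'(q), \qquad F(\nu) = F(\nu,\nu).\]

\begin{lem}\label{lem:posdef}
The form \(F\) is an inner product on the finitely supported measures on \(\R^d\).
\end{lem}

\begin{proof}
The classical subordination formula states that
\[e^{-r} = \int_0^\infty e^{-sr^2} \, dm(s), \qquad dm(s) = (4\pi)^{-1/2} s^{-3/2} e^{-1/(4s)} \, ds.\]
Multiplying by \(r\) and integrating gives
\[\varphi(r) = \int_0^\infty \frac{e^{-sr^2}}{2s} \, dm(s).\]
Each Gaussian kernel \(e^{-s|p-q|^2}\) is strictly positive definite, so the same holds for \(\varphi(|p-q|)\).
\end{proof}

\begin{defn}\label{def:dipole}
Let \(D \subset \R^d\) be compact and let \(\xi \in \R^d\). The \textbf{dipole capacity} of \(D\) at \(\xi\) is
\[Q_D(\xi) = \sup\left\{2\int \ip{\xi}{p} \, d\nu(p) - F(\nu) : \nu \text{ finitely supported on } D\right\} \in [0,\infty].\]
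\end{defn}

Here \(\xi\) is arbitrary; it need not be a mirror of \(D\).

\begin{lem}\label{lem:quadratic}
The vectors \(\xi\) with \(Q_D(\xi) < \infty\) form a linear subspace of \(\R^d\), on which \(Q_D\) is a quadratic form. If \(g \in O(d)\) preserves \(D\), then \(Q_D(g\xi) = Q_D(\xi)\) for all \(\xi\).
\end{lem}

\begin{proof}
Let \(\mathcal{M}\) be the space of finitely supported measures on \(D\), with the inner product \(F\). Let \(L_\xi\) be the functional \(\nu \mapsto \int \ip{\xi}{p} \, d\nu(p)\) on \(\mathcal{M}\). Optimizing over the scalar multiples of \(\nu\) shows that
\[Q_D(\xi) = \sup_{\nu \neq 0} \frac{L_\xi(\nu)^2}{F(\nu)},\]
which is the square of the norm of \(L_\xi\). The bounded functionals on \(\mathcal{M}\) form a Hilbert space, and \(\xi \mapsto L_\xi\) is linear. This proves the first statement. For the second, \(\nu \mapsto g_*\nu\) is an isometry of \(\mathcal{M}\) onto itself, and \(L_{g\xi}(g_*\nu) = L_\xi(\nu)\).
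\end{proof}

\section{Magnitude is invariant under kaleidoscope twists}\label{sec:invariance}

Fix a compact set \(D \subset \R^d\) with a mirror \(u\). Write \(\bar{p} = r_u(p)\), and put
\[D^+ = \{p \in D : \ip{p}{u} > 0\}.\]
A point of \(D^+\) has the form \(p = au + y\), with \(a > 0\) and \(y \in u^\perp\). We attach two measures to it. The first, \(\sigma_p\), is the uniform probability measure on the sphere \(\{|x| = a\} \times \{y\}\) in \(S_u D\). The second is the \textbf{dipole}
\[\nu_p = \frac{\delta_p - \delta_{\bar{p}}}{2a}\]
on \(D\), normalized so that
\begin{equation}\label{eq:moment}
\int \ip{u}{q} \, d\nu_p(q) = 1.
\end{equation}
The next lemma says that spheres interact through \(E\) exactly as dipoles interact through \(F\). It is the reason for using spheres of dimension two.

\begin{lem}\label{lem:archimedes}
For all \(p, q \in D^+\) we have \(E(\sigma_p, \sigma_q) = F(\nu_p, \nu_q)\).
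\end{lem}

\begin{proof}
Write \(p = au + y\) and \(q = bu + y'\). By Archimedes' theorem on the area of spherical zones, the cosine of the angle between two independent uniformly distributed directions in \(\R^3\) is uniformly distributed on \([-1,1]\). Therefore
\[E(\sigma_p, \sigma_q) = \frac{1}{2} \int_{-1}^1 e^{-\rho(s)} \, ds, \quad \text{where } \rho(s) = \sqrt{a^2 + b^2 - 2abs + |y-y'|^2}.\]
We have \(\rho \, d\rho = -ab \, ds\), while \(\rho(1) = |p-q|\) and \(\rho(-1) = |p - \bar{q}|\). So
\[E(\sigma_p, \sigma_q) = \frac{1}{2ab} \int_{|p-q|}^{|p-\bar{q}|} \rho e^{-\rho} \, d\rho = \frac{\varphi(|p-q|) - \varphi(|p-\bar{q}|)}{2ab}.\]
Since \(|\bar{p} - \bar{q}| = |p-q|\) and \(|\bar{p} - q| = |p - \bar{q}|\), expanding \(F(\nu_p, \nu_q)\) gives the same expression.
\end{proof}

\begin{prop}\label{prop:dipole}
If \(u\) is a mirror of \(D\), then \(\mg(S_u D) = Q_D(u)\).
\end{prop}

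\begin{proof}
Put \(X = S_u D\). Given points \(p_1, \ldots, p_k \in D^+\) and real numbers \(c_1, \ldots, c_k\), let \(\sigma = \sum_i c_i \sigma_{p_i}\) and \(\nu = \sum_i c_i \nu_{p_i}\). By (\ref{eq:moment}) and Lemma \ref{lem:archimedes},
\begin{equation}\label{eq:match}
2\sigma(X) - E(\sigma) = 2\int \ip{u}{q} \, d\nu(q) - F(\nu).
\end{equation}
Let \(M\) be the supremum of (\ref{eq:match}) over all such finite sums. We will show that \(\mg(X)\) and \(Q_D(u)\) are both equal to \(M\).

Lemma \ref{lem:borel} gives \(M \leq \mg(X)\). For the opposite inequality we use (\ref{eq:sup}). As \(u\) is a mirror, the points of \(X\) off the axis are dense in \(X\). The energy of \(\mu = \sum_i c_i \delta_{z_i}\) depends continuously on the points \(z_i\), so it suffices to consider measures for which no \(z_i\) lies on the axis. Let \(O(3)\) act on the coordinate \(x\), and average such a measure with respect to Haar probability measure:
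\[\sigma = \int_{O(3)} g_*\mu \, dg.\]
Then \(\sigma = \sum_i c_i \sigma_{p_i}\) for some points \(p_i \in D^+\), and \(\sigma(X) = \mu(X)\). By the Cauchy--Schwarz inequality and the invariance of energy under isometries,
\[E(\sigma) = \iint E(g_*\mu, g'_*\mu) \, dg \, dg' \leq E(\mu).\]
Hence \(2\mu(X) - E(\mu) \leq M\), which proves that \(\mg(X) = M\).

The inequality \(M \leq Q_D(u)\) is immediate from Definition \ref{def:dipole}. Conversely, let \(\nu\) be any finitely supported measure on \(D\). Write \(\nu = \nu_{\mathrm{e}} + \nu_{\mathrm{o}}\), where \(\nu_{\mathrm{e}}\) is even and \(\nu_{\mathrm{o}}\) is odd under \(r_u\). Both parts are supported on \(D\). They are orthogonal for \(F\), because \(F\) is invariant under \(r_u\), and so \(F(\nu) \geq F(\nu_{\mathrm{o}})\). Moreover \(\int \ip{u}{q} \, d\nu_{\mathrm{e}}(q) = 0\). Thus the right-hand side of (\ref{eq:match}) does not decrease when \(\nu\) is replaced by \(\nu_{\mathrm{o}}\). Finally, an odd measure has no atoms on \(u^\perp\), so \(\nu_{\mathrm{o}}\) is a linear combination of dipoles. This gives \(Q_D(u) \leq M\).
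\end{proof}

\begin{thm}\label{thm:twist}
If \(X\) and \(Y\) differ by a kaleidoscope twist, then \(\Mag(X)(t) = \Mag(Y)(t)\) for every \(t > 0\).
\end{thm}

\begin{proof}
Let \(X = S_u D\) and \(Y = S_v D\), with \(G\) and \(V\) as in Definition \ref{def:twist}. By Lemma \ref{lem:quadratic}, the vectors in \(V\) at which \(Q_D\) is finite form a \(G\)-invariant subspace. This subspace contains \(u\), since \(Q_D(u) = \mg(X) < \infty\), so it is the whole of \(V\). Thus \(Q_D\) restricts to a \(G\)-invariant quadratic form on \(V\). Proposition \ref{prop:dipole} and Lemma \ref{lem:schur} now give
\[\mg(X) = Q_D(u) = Q_D(v) = \mg(Y).\]
For any \(t > 0\), the triple \((tD,u,v)\) is also a kaleidoscope twist, and its spins are \(tX\) and \(tY\). Hence \(\mg(tX) = \mg(tY)\).
\end{proof}

\begin{cor}\label{cor:cylinder}
The cylinder and the double cone of Example \ref{eg:cylinder} are non-isometric convex bodies in \(\R^4\) with the same magnitude function. \qed
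\end{cor}

\section{Magnitude does not determine a convex body}\label{sec:convex}

To obtain analytic examples we replace the square by a quartic curve. To obtain many at once, we twist independently in several orthogonal planes.

\begin{thm}\label{thm:convex}
For each \(n \geq 4\) there are \(2^{\lfloor n/4 \rfloor}\) pairwise non-isometric convex bodies in \(\R^n\) with the same magnitude function and the same intrinsic volumes. They are centrally symmetric and bounded by smooth quartic hypersurfaces of positive curvature, and they can be chosen arbitrarily close to the unit ball in the \(C^\infty\) topology.
\end{thm}

\begin{proof}
Let \(f(a,b) = a^4 + b^4\). The polynomials on \(\R^3 \times \R\) associated to \(f\) by (\ref{eq:f01}) are
\[f^0(x,y) = |x|^4 + y^4, \qquad f^1(x,y) = \tfrac{1}{2}\left(|x|^4 + 6|x|^2y^2 + y^4\right).\]
Each has the form \(g(|x|,y)\), where \(g\) is convex and is even in its first variable. Such a \(g\) is nondecreasing in that variable on \([0,\infty)\), so \(f^0\) and \(f^1\) are convex.

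Put \(k = \lfloor n/4 \rfloor\), and write the points of \(\R^n\) as \(z = (z_1, \ldots, z_k, w)\), with \(z_i \in \R^3 \times \R\) and \(w \in \R^{n-4k}\). Fix real numbers \(c_1 > c_2 > \cdots > c_k > 0\). For each \(\epsilon \in \{0,1\}^k\), define
\[P_\epsilon(z) = \sum_{i=1}^k c_i f^{\epsilon_i}(z_i), \qquad X_\epsilon = \{z \in \R^n : |z|^4 + P_\epsilon(z) \leq 1\}.\]
The function \(P_\epsilon\) is convex, and \(|z|^4\) has positive definite Hessian away from the origin. So \(X_\epsilon\) is a centrally symmetric convex body whose boundary is a smooth quartic of positive curvature. Its radial function on the unit sphere is \((1 + P_\epsilon)^{-1/4}\), which tends to \(1\) in \(C^\infty\) as \(c_1 \to 0\).

Suppose \(\epsilon\) and \(\eta\) differ only in position \(i\). In the inequality defining \(X_\epsilon\), replace the variable \(z_i\) by \((a,b) \in \R^2\), so that \(|z_i|^2\) becomes \(a^2 + b^2\) and \(f^{\epsilon_i}(z_i)\) becomes \(f(a,b)\). This defines a square-symmetric convex body in \(\R^{n-2}\), whose two spins are \(X_\epsilon\) and \(X_\eta\). Any two elements of \(\{0,1\}^k\) are joined by a sequence of such changes. By Theorem \ref{thm:twist} and Proposition \ref{prop:volumes}, all the bodies \(X_\epsilon\) therefore have the same magnitude function and the same intrinsic volumes.

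It remains to tell them apart. An isometry from \(X_\epsilon\) to \(X_\eta\) preserves the centre of symmetry, so it is given by some \(A \in O(n)\). By homogeneity, \(P_\eta \circ A = P_\epsilon\). On the unit sphere of \(\R^3 \times \R\) we have
\[f^0 = 1 - 2|x|^2y^2, \qquad f^1 = \tfrac{1}{2} + 2|x|^2y^2.\]
Both functions have maximum \(1\) on that sphere, attained respectively on
\[M_0 = \{|x| = 1,\ y = 0\} \cup \{(0, \pm 1)\}, \qquad M_1 = \{|x| = |y| = 1/\sqrt{2}\}.\]
For a unit vector \(z \in \R^n\) it follows that
\[P_\epsilon(z) \leq \sum_{i=1}^k c_i |z_i|^4 \leq c_1,\]
and that \(P_\epsilon(z) = c_1\) exactly when \(z = (z_1, 0, \ldots, 0)\) with \(z_1 \in M_{\epsilon_1}\). So \(A\) carries \(M_{\epsilon_1} \times 0\) onto \(M_{\eta_1} \times 0\). As \(M_0\) has three components and \(M_1\) has two, we must have \(\epsilon_1 = \eta_1\).

Each of \(M_0\) and \(M_1\) spans \(\R^4\), so \(A\) preserves the first block of coordinates, and hence also its orthogonal complement \(\{z_1 = 0\}\). Repeating the argument on that complement gives \(\epsilon_2 = \eta_2\), and by induction \(\epsilon = \eta\).
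\end{proof}

\section{Magnitude does not determine topology}\label{sec:topology}

A twist can change the topology of a set, because a disc centred on the mirror is spun into a ball, while a disc disjoint from the mirror is spun into a thickened sphere. This will give the examples we need in dimensions \(n \geq 4\).

In dimension three the profile is one-dimensional, and has no second mirror. We will instead change the distances of its gaps from the single mirror; on spinning, these gaps become cavities. For \(c > \rho > 0\), a \textbf{\(\rho\)-shell of radius \(c\)} is a translate of the set
\[\{x \in \R^3 : c - \rho < |x| < c + \rho\},\]
and a \textbf{\(\rho\)-ball} is an open ball of radius \(\rho\) in \(\R^3\). The effect of such cavities on magnitude is described by the following proposition, which we prove in Section \ref{sec:cavities}.

\begin{prop}\label{prop:cavities}
For each \(\rho > 0\) there are real numbers \(\alpha_\rho\) and \(\beta_\rho\) with the following property. Let \(X\) be obtained from a compact set \(B \subset \R^3\) by removing \(\rho\)-shells of radii \(c_1, \ldots, c_k\) together with \(m\) \(\rho\)-balls, whose closures are pairwise disjoint and lie in the interior of \(B\). Then
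\[\mg(X) = \mg(B) - \frac{\alpha_\rho}{2} \sum_{i=1}^k c_i^2 - \frac{\beta_\rho}{4}(2k + m).\]
\end{prop}

\begin{thm}\label{thm:top}
Let \(N \geq 1\).
\begin{enumerate}
\item[(i)] There are \(N\) domains in \(\R^3\) with a common magnitude function, having \(2, 3, \ldots, N+1\) connected components respectively.
\item[(ii)] For each \(n \geq 4\) there are two domains in \(\R^n\) with the same magnitude function, having \(3N\) and \(2N\) connected components.
\item[(iii)] For each \(n \geq 4\) there are two connected domains in \(\R^n\) with the same magnitude function, having first Betti numbers \(N\) and \(2N\). If \(n \geq 5\), their boundaries are connected.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), fix a large closed ball \(B \subset \R^3\). For \(1 \leq k \leq N\), form a domain \(X_k\) by removing \(k\) shells and \(2(N-k)\) balls from \(B\), all with \(\rho = 1\), each shell having radius \(2\sqrt{N/k}\). We place the cavities so that their closed convex hulls are pairwise disjoint and lie in the interior of \(B\). Each shell cuts off one solid ball, so \(X_k\) has \(k+1\) components. Applying Proposition \ref{prop:cavities} to \(tX_k\), with \(\rho = t\), we find that
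\[\Mag(X_k)(t) = \Mag(B)(t) - 2Nt^2 \alpha_t - \tfrac{1}{2} N \beta_t.\]
This does not depend on \(k\).

For (ii) and (iii), let \(C \subset \R^2\) consist of the \(4N\) points \((\pm j, 0)\) and \((0, \pm j)\) with \(1 \leq j \leq N\). Define square-symmetric polynomials on \(\R^2\) by
\[h(p) = \prod_{c \in C} \left(|p-c|^2 - \tfrac{1}{16}\right), \qquad g(p) = \left(|p|^2 - (N+1)^2\right) h(p).\]
The circles on which the factors vanish are pairwise disjoint, so \(0\) is a regular value of both polynomials. The set \(\{h \leq 0\}\) is a union of \(4N\) disjoint closed discs of radius \(1/4\). The set \(\{g \leq 0\}\) is the closed disc of radius \(N+1\) with the interiors of these small discs removed.

Let \(f\) be either \(h\) or \(g\). On \(\R^2 \times \R^{n-4}\), the polynomial \(f(p) + |w|^2\) is square-symmetric, tends to \(+\infty\) at infinity and has \(0\) as a regular value. By Example \ref{eg:square} and Theorem \ref{thm:twist}, the sets
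\[X_f^i = \{(z,w) \in \R^4 \times \R^{n-4} : f^i(z) + |w|^2 \leq 0\} \qquad (i = 0,1)\]
are domains with the same magnitude function. Shrinking \(w\) to zero gives a deformation retraction of \(X_f^i\) onto the domain \(K_f^i = \{f^i \leq 0\}\) in \(\R^4\).

Consider \(f = h\) first, and let \(u\) and \(v\) be as in Example \ref{eg:square}. The line \(u^\perp\) bisects the \(2N\) discs centred at \((0, \pm j)\), and the \(N\) discs centred at \((j,0)\) lie on its positive side. So \(K_h^0\) consists of \(2N\) four-dimensional balls and \(N\) copies of \(S^2 \times B^2\), where \(B^2\) is a closed disc. The line \(v^\perp\) meets none of the discs, since \(1/\sqrt{2} > 1/4\). So \(K_h^1\) consists of \(2N\) copies of \(S^2 \times B^2\). This proves (ii).

Now take \(f = g\). The complement of \(K_g^i\) in \(S^4 = \R^4 \cup \{\infty\}\) is the disjoint union of an open ball about \(\infty\) and the interior of \(K_h^i\). Its third homology vanishes, and its second homology has rank \(N\) if \(i = 0\) and \(2N\) if \(i = 1\). Alexander duality gives
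\[\widetilde{H}^j(K_g^i) \cong \widetilde{H}_{3-j}(S^4 \setminus K_g^i).\]
Hence \(X_g^0\) and \(X_g^1\) are connected, with first Betti numbers \(N\) and \(2N\).

Finally, for \(n \geq 5\) the boundary of \(X_g^i\) is the image of \(K_g^i \times S^{n-5}\) under the continuous map
\[(z, \omega) \mapsto \left(z, \sqrt{-g^i(z)} \, \omega\right).\]
If \(n \geq 6\), the source is connected. If \(n = 5\), the image is a union of two copies of \(K_g^i\) meeting along their boundaries. In both cases the boundary of \(X_g^i\) is connected, and (iii) follows.
\end{proof}

\section{Proof of Proposition \ref{prop:cavities}}\label{sec:cavities}

The proof has two steps. The first shows that the cavities contribute separately to magnitude; this is the idea behind Meckes's Theorem \ref{thm:meckes}, and we include the details. The second shows that the contribution of a shell is a quadratic polynomial in its radius, whose constant term is twice the contribution of a ball.

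For a bounded open set \(U \subset \R^3\), define its \textbf{deficit} to be
\[\Lambda(U) = \sup\left\{2\int g - \|g\|^2 : g \in H^2(\R^3),\ g = 0 \text{ outside } U\right\}.\]
This is finite by the Cauchy--Schwarz inequality, and it is unchanged by translating \(U\).

\begin{lem}\label{lem:excision}
Let \(B \subset \R^3\) be compact, and let \(U_1, \ldots, U_\ell\) be open sets whose closures are pairwise disjoint and lie in the interior of \(B\). Put \(X = B \setminus \bigcup_i U_i\). Then
\[8\pi \, \mg(X) = 8\pi \, \mg(B) - \sum_{i=1}^\ell \Lambda(U_i).\]
\end{lem}

\begin{proof}
We claim that the functions \(h \in H^2(\R^3)\) equal to \(1\) on \(X\) are exactly those of the form
\begin{equation}\label{eq:split}
h = h_0 - \sum_{i=1}^\ell g_i,
\end{equation}
where \(h_0 \in H^2(\R^3)\) equals \(1\) on \(B\), and \(g_i \in H^2(\R^3)\) vanishes outside \(U_i\). Every function of this form equals \(1\) on \(X\). Conversely, suppose \(h = 1\) on \(X\). Choose smooth functions \(\chi_i\), compactly supported in the interior of \(B\), with \(\chi_i = 1\) on \(U_i\) and \(\chi_i = 0\) on \(U_j\) for \(j \neq i\). Then \(g_i = \chi_i (1-h)\) and \(h_0 = h + \sum_i g_i\) have the required properties.

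In (\ref{eq:split}), the function \(g_i - \Delta g_i\) is supported in the closure of \(U_i\). So the \(g_i\) are mutually orthogonal. Also \(h_0 - \Delta h_0 = 1\) on the interior of \(B\), so the inner product of \(h_0\) with \(g_i\) is \(\int (g_i - \Delta g_i) = \int g_i\). Therefore
\[\|h\|^2 = \|h_0\|^2 - \sum_{i=1}^\ell \left(2\int g_i - \|g_i\|^2\right).\]
The functions \(h_0, g_1, \ldots, g_\ell\) can be chosen independently, so the lemma follows from (\ref{eq:inf}) on taking the infimum.
\end{proof}

\begin{propcav}
For each \(\rho > 0\) there are real numbers \(\alpha_\rho\) and \(\beta_\rho\) with the following property. Let \(X\) be obtained from a compact set \(B \subset \R^3\) by removing \(\rho\)-shells of radii \(c_1, \ldots, c_k\) together with \(m\) \(\rho\)-balls, whose closures are pairwise disjoint and lie in the interior of \(B\). Then
\[\mg(X) = \mg(B) - \frac{\alpha_\rho}{2} \sum_{i=1}^k c_i^2 - \frac{\beta_\rho}{4}(2k + m).\]
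\end{propcav}

\begin{proof}
For \(\psi \in H^2(\R)\), write \([\psi] = \int_\R (\psi - \psi'')^2\). Let \(W\) be the space of functions in \(H^2(\R)\) which vanish outside \((-\rho, \rho)\), and define
\begin{align*}
\alpha_\rho &= \sup\left\{2\int \psi(s) \, ds - [\psi] : \psi \in W \text{ even}\right\}, \\
\beta_\rho &= \sup\left\{2\int s\psi(s) \, ds - [\psi] : \psi \in W \text{ odd}\right\}.
\end{align*}
Both numbers are finite, by the Cauchy--Schwarz inequality. In view of Lemma \ref{lem:excision}, it is enough to show that a \(\rho\)-ball has deficit \(2\pi\beta_\rho\), and that a \(\rho\)-shell of radius \(c\) has deficit \(4\pi(\alpha_\rho c^2 + \beta_\rho)\).

Let \(U\) be one of these sets, centred at the origin. Averaging a function \(g\) over \(O(3)\) preserves its integral, does not increase its norm, and preserves the condition that it vanish outside \(U\). So in the definition of \(\Lambda(U)\) we may restrict to radial functions.

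The formula \(g(x) = \theta(|x|)/|x|\) gives a bijection between radial functions \(g \in L^2(\R^3)\) and odd functions \(\theta \in L^2(\R)\). Integrating in polar coordinates shows that their unitary Fourier transforms are related by
\[\widehat{g}(\xi) = i \, \widehat{\theta}(|\xi|)/|\xi|.\]
By Plancherel's theorem, \(g \in H^2(\R^3)\) if and only if \(\theta \in H^2(\R)\), and in that case \(\|g\|^2 = 2\pi[\theta]\). For compactly supported \(g\) we also have \(\int g = 2\pi \int_\R s\theta(s) \, ds\). Thus
\begin{equation}\label{eq:radial}
2\int g - \|g\|^2 = 2\pi\left(2\int_\R s\theta(s) \, ds - [\theta]\right).
\end{equation}

If \(U\) is a \(\rho\)-ball, then \(g\) vanishes outside \(U\) exactly when \(\theta \in W\). So (\ref{eq:radial}) gives \(\Lambda(U) = 2\pi\beta_\rho\).

If \(U\) is a \(\rho\)-shell of radius \(c\), then \(g\) vanishes outside \(U\) exactly when
\[\theta(s) = \psi(s-c) - \psi(-s-c)\]
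for some \(\psi \in W\). The two terms have disjoint supports, since \(c > \rho\), and they contribute equally to (\ref{eq:radial}). Hence
\[\Lambda(U) = 4\pi \sup_{\psi \in W} \left(2\int (c+s)\psi(s) \, ds - [\psi]\right).\]
Split \(\psi\) into its even and odd parts \(\psi_{\mathrm{e}}\) and \(\psi_{\mathrm{o}}\), both of which lie in \(W\). The expression to be maximized becomes
\[\left(2c\int \psi_{\mathrm{e}}(s) \, ds - [\psi_{\mathrm{e}}]\right) + \left(2\int s\psi_{\mathrm{o}}(s) \, ds - [\psi_{\mathrm{o}}]\right),\]
and the two parts vary independently. Replacing \(\psi_{\mathrm{e}}\) by \(c\psi_{\mathrm{e}}\) shows that the first bracket has supremum \(\alpha_\rho c^2\). The second has supremum \(\beta_\rho\). Therefore \(\Lambda(U) = 4\pi(\alpha_\rho c^2 + \beta_\rho)\), as required.
\end{proof}

\end{document}
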